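\documentclass[10pt,a4paper,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{As}[Thm]{Assumption}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\theoremstyle{remark}
\newtheorem{Ex}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\Pem}{\wh{\PP}_N}
\newcommand{\lb}{\bar{\lambda}}
\DeclareMathOperator{\vol}{vol}

\title[Universal Guarantees and the Optimal Wasserstein Radius]
{Data-Driven Distributionally Robust Optimization with Convex Losses: Universal Guarantees and the Optimal Wasserstein Radius}
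\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study distributionally robust programs with $n$ decision variables over a Wasserstein ball around $N$ samples in $\R^m$. The classical analysis certifies the out-of-sample cost for radii of order $N^{-1/m}$, and the known radii of order $N^{-1/2}$ for general losses rest on regularity constants of the loss. We show that convexity in the decision suffices. A radius of order $\sqrt{n/N}$, the same for all convex losses, makes the robust optimal value an upper confidence bound on the cost of the robust optimizer, once the latter is moved by a fixed, arbitrarily small fraction towards an explicit central point. On the unit ball of any norm on $\R^m$, $m\ge3$, the best radius at confidence $1-\beta$ is shown to be of order $\min\{1,\,k^{1/2-1/m}N^{-1/2}+\sqrt{\log(1/\beta)/N}\}$ with $k=\min\{n,N\}$. The correction cannot be dropped: the unmodified optimizer needs a radius of order $N^{-1/m}$ already for $n=2$, even when it is unique.
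\end{abstract}

\maketitle

\section{Introduction}

A stochastic program asks for a decision $x\in\R^n$ that minimizes an expected loss $\EE^\PP[h(x,\xi)]$, where $\xi$ is a random vector in $\R^m$. In applications $\PP$ is known only through $N$ independent samples, and a decision fitted to these samples tends to look better than it is. Mohajerin Esfahani and Kuhn \cite{MK} counter this bias by minimizing the worst-case expected loss over all distributions within Wasserstein distance $\eps$ of the empirical distribution. They prove two main results. The robust problem reduces to a finite convex program if the loss is a maximum of finitely many concave functions of $\xi$ \cite[Theorem~4.2]{MK}. Moreover, with probability $1-\beta$ its optimal value bounds the true expected loss of its optimizer \cite[Theorem~3.5]{MK}. The present paper strengthens the second result and thereby also extends the first.

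The guarantee in \cite{MK} comes from inflating the ball until it covers $\PP$. This takes a radius of order $N^{-1/m}$ \cite{FG}, whereas the radii that perform well in the experiments of \cite[Section~7.2]{MK} decay like $N^{-1/2}$. Much subsequent work addresses this gap. The faster rate holds asymptotically under smoothness conditions \cite{BKM}, and for finite samples in linear models \cite{SKM,WLM}. Gao \cite[Corollary~2]{Gao} obtains a radius of order $\sqrt{n/N}$, up to logarithms and an additive residual in the bound, for losses that are Lipschitz in $x$ and $\xi$ and attain their Lipschitz modulus in $\xi$ at infinity. Azizian, Iutzeler and Malick \cite{AIM} remove the residual for smooth losses.

The most general residual-free result known to us is due to Le and Malick \cite[Theorem~3.1]{LM}. It covers compact uncertainty sets and families of continuous losses with a finite entropy integral and a positive ``critical radius''. The Wasserstein radius is $\alpha N^{-1/2}$, where $\alpha$ depends on the magnitude and the entropy of the losses and on a lower bound for a dual multiplier, and $N$ must exceed a loss-dependent threshold. Recent results for general transport costs \cite{BS} and for loss-adapted metrics \cite{FCHW} also rely on covering numbers of the loss family. The radius of \cite{MK}, in contrast, can be chosen without looking at the loss. We ask how small a radius with this property can be.

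Our contributions are as follows.
\begin{itemize}
\item We prove that a radius of order $\sqrt{(n+\log(1/\beta))/N}$ yields a residual-free guarantee for \emph{every} loss that is convex in $x$ (Theorems~\ref{thm:value} and~\ref{thm:main}). No continuity, boundedness, entropy or non-degeneracy condition is imposed on the loss, the uncertainty set may be unbounded, and there is no threshold on $N$. Finite variance suffices for the rate $\sqrt{n/N}$. The certificate is the optimal value of the program in \cite{MK}. The decision is its optimizer, moved by a prescribed fraction $\delta>0$ towards a central point.
\item We determine the smallest valid radius on the unit ball of any norm in dimension $m\ge3$, up to absolute constants and jointly in $n$, $m$, $N$ and $\beta$ (Theorem~\ref{thm:minimax}). It interpolates between $N^{-1/2}$ and $N^{-1/m}$ as $n$ grows from $1$ to $N$.
\item One would like to take $\delta=0$. We show that this is impossible: for the unmodified optimizer the order $N^{-1/m}$ cannot be improved, even if $n=2$ and the optimizer is unique (Theorem~\ref{thm:exact}).
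\item We deduce guarantees that hold uniformly over decisions, and we extend the convex reduction of \cite{MK} to non-discrete nominal distributions, up to a small relative error (Section~\ref{sec:ext}).
\end{itemize}

The results of \cite{Gao,AIM,LM} do not need convexity and hold for all decisions at once. Section~\ref{sec:opt} shows that neither feature is compatible with a loss-independent radius below the order $N^{-1/m}$. Our absolute constants are large, and we do not claim that the dependence on $\delta$ is optimal.

Several of our tools have precedents. Comparing empirical and true robust values at shifted radii appears in \cite{AIM,LM}, and the change of variables $\lambda\mapsto1/\lambda$ in the dual appears in \cite{BKM,Gao}. Volume and center-of-gravity arguments have been used to optimize non-Lipschitz convex functions from noisy information \cite{BLNR,FGV}. Our counterexample builds on Feldman's planar example of an overfitting empirical minimizer \cite{Fel}. Encoding the sample in the minimizer is a known device in such lower bounds, and unique overfitting minimizers are constructed in \cite{BL}.

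Section~\ref{sec:prob} states the problem, and Section~\ref{sec:conc} introduces the concentration radius that governs our bounds. Section~\ref{sec:guar} establishes the guarantees, Section~\ref{sec:opt} proves their optimality, and Section~\ref{sec:ext} derives the extensions.

\medskip\noindent\textbf{Notation.}
We fix a norm $\|\cdot\|$ on $\R^m$ and a closed set $\Xi\subseteq\R^m$. All distributions live on $\Xi$ and have a finite first moment. The Wasserstein distance $d_{\rm W}(\Q_1,\Q_2)$ is the infimum of $\EE\|\xi_1-\xi_2\|$ over all couplings of $\Q_1$ and $\Q_2$, and $\B_\eps(\Q)$ is the closed ball of radius $\eps$ around $\Q$ in this distance. Volumes in a convex set are taken in its affine hull, and a singleton has volume one.

\section{Data-Driven Distributionally Robust Programs}\label{sec:prob}

Let $\Pem$ be the uniform distribution on $N$ independent samples from $\PP$. For $\eps\ge0$ define
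\begin{equation}\label{dro}
\wh J_N(\eps)=\inf_{x\in\X}\ \sup_{\Q\in\B_\eps(\Pem)}\EE^\Q[h(x,\xi)]
\end{equation}
and its population counterpart
\[
J(\eps)=\inf_{x\in\X}\ \sup_{\Q\in\B_\eps(\PP)}\EE^\Q[h(x,\xi)].
\]
Thus $J^\star=J(0)$ is the optimal value of the true stochastic program. As in \cite{MK}, we look for a data-driven decision $\wh x$ with the \emph{finite sample guarantee}
\begin{equation}\label{guar}
\PP^N\big\{\EE^\PP[h(\wh x,\xi)]\le\wh J_N(\eps)\big\}\ge1-\beta,
\end{equation}
and we call $\wh J_N(\eps)$ the \emph{certificate}.

\begin{As}[Convexity]\label{as}
The set $\X\subseteq\R^n$ is convex. The loss $h:\X\times\Xi\to\R$ is convex in $x$, and it is Borel measurable and $\PP$-integrable in $\xi$. For at least one $x\in\X$, the function $h(x,\xi)/(1+\|\xi\|)$ is bounded above in $\xi$.
\end{As}

The last condition only excludes the case in which all worst-case expectations are infinite. For $x\in\X$ and $\lambda\ge0$ we set
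\[
g(x,\lambda,\xi)=\sup_{\zeta\in\Xi}\big\{h(x,\zeta)-\lambda\|\zeta-\xi\|\big\},\qquad
G(x,\lambda)=\EE^\PP[g(x,\lambda,\xi)],\qquad
\wh G(x,\lambda)=\EE^{\Pem}[g(x,\lambda,\xi)].
\]
The function $g$ majorizes $h$. It is jointly convex in $(x,\lambda)$, and it is non-increasing and lower semicontinuous in $\lambda$. As a function of $\xi$, it is either identically $+\infty$ or finite and $\lambda$-Lipschitz. The pairs $(x,\lambda)$ of the second kind form a non-empty convex set $\D$.

We use the following strong duality result \cite{GK,ZYG}, which extends the one in \cite{MK}. If $\eps>0$ and $h(x,\cdot)$ is Borel measurable and $\Q_0$-integrable, then
\begin{equation}\label{dual}
\sup_{\Q\in\B_\eps(\Q_0)}\EE^\Q[h(x,\xi)]=\inf_{\lambda\ge0}\ \lambda\eps+\EE^{\Q_0}[g(x,\lambda,\xi)].
\end{equation}
For $\eps=0$ the inequality ``$\le$'' is evident. In particular, $J$ and $\wh J_N$ are non-decreasing and concave.

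\section{Measure Concentration for Finitely Many Functions}\label{sec:conc}

Put $\Delta_N(f)=|\EE^{\Pem}[f(\xi)]-\EE^\PP[f(\xi)]|$. By the Kantorovich--Rubinstein theorem, the ball $\B_\eps(\Pem)$ covers $\PP$ exactly when $\Delta_N(f)\le\eps$ for \emph{all} $1$-Lipschitz functions $f$. We will need this inequality only for $e^{O(n)}$ functions at a time.

\begin{Def}[Concentration radius]
For $M\ge1$ and $\beta\in(0,1)$, let $\omega_N(M,\beta)$ be the smallest $\eta\ge0$ such that $\PP^N\{\max_j\Delta_N(f_j)>\eta\}\le\beta$ for every deterministic family of at most $M$ functions $f_j:\Xi\to\R$ that are $1$-Lipschitz.
\end{Def}

This quantity does not involve the loss, and it never exceeds the radius used in \cite[Theorem~3.5]{MK}. For even $N$, a union bound over the two halves of the sample gives
\begin{equation}\label{half}
\omega_N(M,2\beta)\le\omega_{N/2}(M,\beta).
\end{equation}
The following estimates use standard tools and are proved in the appendix.

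\begin{Prop}[Size of the concentration radius]\label{prop:omega}
Let $t=\log(2M/\beta)$.
\begin{enumerate}[label=(\roman*)]
\item If $\EE^\PP[e^{s(f-\EE^\PP[f])}]\le e^{\sigma^2s^2/2}$ for all $s\in\R$ and all $1$-Lipschitz $f$, then $\omega_N(M,\beta)\le\sigma\sqrt{2t/N}$.
\item If $\EE^\PP[e^{\|\xi\|/\sigma}]\le2$, then $\omega_N(M,\beta)\le\sigma\big(2\sqrt{t/N}+t/N\big)$.
\item If $\EE^\PP[\|\xi\|^2]\le\sigma^2$, then $\omega_N(M,\beta)\le\sigma\big(\sqrt{8\log(2M)}+\sqrt{2/\beta}\big)/\sqrt N$.
\item If $\Xi$ lies in the unit ball, $m\ge3$ and $k=\min\{N,\log(2M)\}$, then
\[
\omega_N(M,\beta)\le54\,k^{1/2-1/m}N^{-1/2}+\sqrt{2\log(1/\beta)/N}.
\]
\end{enumerate}
\end{Prop}

The condition in (i) is the transportation inequality assumed in \cite{Gao}. It holds with $\sigma=1$ for the standard normal distribution under the Euclidean norm in any dimension, and with $\sigma=\operatorname{diam}(\Xi)/2$ for bounded $\Xi$. The light-tail assumption $\EE^\PP[\exp(\|\xi\|^a)]=A<\infty$, $a>1$, of \cite{MK} implies the condition in (ii) with $\sigma=\log_2(eA)$. Assertion~(iii) admits heavy tails.

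Control of finite families implies control of all but a small fraction of any infinite family.

\begin{Lem}[Exceptional parameters]\label{lem:vol}
Let $\mu$ be a probability measure on a parameter set, and let $f_\theta(\xi)$ be jointly measurable and $1$-Lipschitz in $\xi$. If $M\in\mathbb N$ and $\eta\ge\omega_N(M,\beta)$, then $\mu\{\theta:\Delta_N(f_\theta)>\eta\}<1/M$ with probability at least $1-2\beta$.
\end{Lem}

\begin{proof}
Draw $\theta_1,\dots,\theta_M$ from $\mu$, independently of each other and of the data. Conditioning on these parameters shows that $\max_j\Delta_N(f_{\theta_j})>\eta$ has probability at most $\beta$. Conditional on any dataset for which the claim fails, the same event has probability at least $1-(1-1/M)^M\ge1/2$.
\end{proof}

Below, $\theta$ always enters through a function that is convex in $\theta$ and continuous in $\xi$. Such a function is jointly measurable off the boundary of its domain in $\theta$, which is a null set.

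\section{Finite Sample Guarantees}\label{sec:guar}

We first locate the certificate and then construct a decision to which it applies.

\subsection{The Certificate}

Sampling changes the optimal value by no more than a small shift of the radius does.

\begin{Thm}[Radius sandwich]\label{thm:value}
Suppose that Assumption~\ref{as} holds and that $\eta>0$ satisfies $\eta\ge\omega_N(216^{n+1},\beta)$. Then
\begin{enumerate}[label=(\roman*)]
\item $\PP^N\{J(r)\le\wh J_N(r+3\eta)\}\ge1-2\beta$ for each $r\ge0$;
\item $\PP^N\{\wh J_N(r)\le J(r+\eta)\}\ge1-\beta$ for each $r>0$.
\end{enumerate}
\end{Thm}

The proof rests on a deterministic lemma, which takes the place of the usual covering argument. It is invariant under affine maps, and this is why no Lipschitz constant or diameter appears.

\begin{Lem}[Convex functions that mostly agree]\label{lem:geo}
Let $\Theta$ be a non-empty convex set of dimension $d$, and let $F:\Theta\to\R$ be convex with bounded sublevel sets. Fix $\eta>0$ and $q\ge3$, and put $F^\star=\inf F$ and $V=\vol\{F\le F^\star+\eta\}$. Then $V>0$, and there is a bounded convex set $U\subseteq\Theta$ with $V\le\vol(U)\le(12q)^dV$ that has the following property. If $\wh F:\Theta\to\R$ is convex and the set $B=\{\theta\in U:|\wh F(\theta)-F(\theta)|>\eta\}$ satisfies $\vol(B)<3^{-d}V/2$, then
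\begin{enumerate}[label=(\alph*)]
\item $\vol\{\wh F\le F^\star+2\eta\}\ge V/2$;
\item $\{\wh F\le F^\star+(q-1)\eta\}\subseteq U$;
\item $\inf\wh F\ge F^\star-3\eta$.
\end{enumerate}
\end{Lem}

\begin{proof}
The case $d=0$ is trivial, so let $\Theta\subseteq\R^d$ have interior points. As $F$ has an affine minorant and bounded sublevel sets, $F^\star$ is finite. The set $K=\{F\le F^\star+q\eta\}$ is bounded and convex. It has interior points because $F$ is bounded above on a full-dimensional simplex, which may be contracted towards a near-minimizer. Contracting $K$ by any factor below $1/q$ towards a sufficiently accurate near-minimizer maps it into $\{F\le F^\star+\eta\}$. Hence $V\ge q^{-d}\vol(K)>0$.

Let $\theta^\star$ be the centroid of $K$, and let $\|\cdot\|_K$ be the norm whose unit ball is the closure of $K-K$. Then $\|\theta-\theta^\star\|_K\le1$ on $K$. Define $U=\{\theta\in\Theta:\|\theta-\theta^\star\|_K\le3\}\supseteq K$. The Rogers--Shephard inequality $\vol(K-K)\le\binom{2d}{d}\vol(K)$ \cite{RS} gives $\vol(U)\le12^d\vol(K)\le(12q)^dV$.

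The convex set $A=\{F\le F^\star+\eta\}\cap\{\wh F\le F^\star+2\eta\}$ contains $\{F\le F^\star+\eta\}\setminus B$. Thus $\vol(A)\ge V/2$, which proves (a). For $z\in\Theta$ and $s\le2/3$, the set $A_s=sz+(1-s)A$ has volume at least $3^{-d}V/2$, so it cannot be contained in $B$.

Suppose that $z\notin U$ satisfies $\wh F(z)\le F^\star+(q-1)\eta$, and put $s=2/\|z-\theta^\star\|_K<2/3$. Every $\theta\in A_s$ obeys $1+s\le\|\theta-\theta^\star\|_K\le3-s$, so that $\theta\in U\setminus K$ and $F(\theta)>F^\star+q\eta$. Convexity and $q\ge3$ give $\wh F(\theta)\le F^\star+(q-1)\eta$. Hence $A_s\subseteq B$, and this contradiction proves (b).

Finally, suppose that $\wh F(z)<F^\star-3\eta$. Then $z\in U$ by (b), and so $A_{2/3}\subseteq U$. On this set we have $\wh F<F^\star-2\eta+\frac23\eta<F-\eta$. Hence $A_{2/3}\subseteq B$, and this contradiction proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:value}]
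In assertion (i) we may assume that $\tau=J(r)$ is finite, because $\D\ne\emptyset$ rules out $+\infty$ and the case $-\infty$ is trivial. The set
\[
\Theta=\big\{(x/\lambda,1/\lambda):(x,\lambda)\in\D,\ \lambda>0\big\}\subseteq\R^{n+1}
\]
is convex, being a perspective image of a convex set. For $\theta=(y,t)=(x/\lambda,1/\lambda)\in\Theta$ define
\[
f_\theta(\xi)=\frac{g(x,\lambda,\xi)-\tau}{\lambda}
=\sup_{\zeta\in\Xi}\big\{t\,h(y/t,\zeta)-t\tau-\|\zeta-\xi\|\big\}.
\]
This function is convex in $\theta$ and $1$-Lipschitz in $\xi$. Let $F(\theta)$ and $\wh F(\theta)$ be its expectations under $\PP$ and $\Pem$. By \eqref{dual} we have $G(x,\lambda)+\lambda r\ge\tau$, that is, $F\ge-r$ on $\Theta$.

Let $\Theta_R$ be the intersection of $\Theta$ with a ball of large radius $R\in\mathbb N$ around the origin, and let $d\le n+1$ be its dimension. Apply Lemma~\ref{lem:geo} on $\Theta_R$ with $q=3$, and apply Lemma~\ref{lem:vol} to the uniform distribution on $U$. With probability at least $1-2\beta$,
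\[
\vol(B)<216^{-(n+1)}\,36^dV\le3^{-d}V/2,
\]
and then $\wh F\ge-r-3\eta$ on $\Theta_R$. The events $\{\inf_{\Theta_R}\wh F\ge-r-3\eta\}$ decrease in $R$, so their intersection also has probability at least $1-2\beta$. On the intersection we have $\wh G(x,\lambda)+\lambda(r+3\eta)\ge\tau$ for all $x\in\X$ and $\lambda>0$. This extends to $\lambda=0$ because $\wh G$ is non-increasing in $\lambda$. Now (i) follows from \eqref{dual}.

For assertion (ii), take $\tau>J(r+\eta)$ and choose $(x,\lambda)\in\D$ with $G(x,\lambda)+\lambda(r+\eta)<\tau$. As $g(x,\lambda,\cdot)$ is $\lambda$-Lipschitz, we have $\wh G(x,\lambda)\le G(x,\lambda)+\lambda\eta$ with probability at least $1-\beta$, and then $\wh J_N(r)\le\tau$. Letting $\tau$ decrease to $J(r+\eta)$ completes the proof.
\end{proof}

\subsection{The Decision}

A point $c$ of a non-empty bounded convex set is called \emph{central} if every closed halfspace containing $c$ contains at least one third of the volume of the set. By Gr\"unbaum's inequality \cite{Gru}, which gives the fraction $1/e$, the centroid is central.

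Let $N$ be even; otherwise discard one sample. Write $\wh J'$, $\wh G'$ for the analogues of $\wh J_N$, $\wh G$ on the first half of the data, and $\wh G''$ for the analogue of $\wh G$ on the second half. Given $\eps>0$, we define a multiplier and a set of nearly optimal decisions by
\begin{equation}\label{rule}
\lb=\frac6\eps\Big(\wh J'\big(\tfrac{5\eps}6\big)-\wh J'\big(\tfrac\eps3\big)\Big),\qquad
\wh\X_N=\Big\{x\in\X:\ \frac{\lb\eps}{12}+\wh G''(x,\lb)\le\wh J_N(\eps)\Big\}.
\end{equation}
The split only serves to make $\lb$ independent of $\wh G''$. The optimizer and the certificate use all the data.

\begin{Thm}[Universal finite sample guarantee]\label{thm:main}
Suppose that Assumption~\ref{as} holds and that $x\mapsto\EE^\PP[h(x,\xi)]$ has bounded sublevel sets. Let $\beta\in(0,1)$, $\delta\in(0,1]$ and $\eps>0$ satisfy
\[
\eps\ge24\,\omega_{N/2}\big((1000/\delta)^{n+1},\beta/20\big).
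\]
Then the following holds with probability at least $1-\beta$. If $\wh x_N$ is any optimizer of \eqref{dro}, then $\wh\X_N$ is non-empty, bounded and convex, and every central point $\wh c_N$ of $\wh\X_N$ satisfies
\[
\EE^\PP\big[h\big((1-\delta)\wh x_N+\delta\,\wh c_N,\xi\big)\big]\le\wh J_N(\eps).
\]
\end{Thm}

For example, in the setting of Proposition~\ref{prop:omega}(i) the theorem applies whenever
\[
\eps\ge48\,\sigma\sqrt{\frac{(n+1)\log(1000/\delta)+\log(40/\beta)}{N}}.
\]

\begin{proof}
Put $\eta=\eps/24$, $\beta'=\beta/20$, $M=\lfloor(1000/\delta)^{n+1}\rfloor$, $\wh J=\wh J_N(\eps)$ and $v(\lambda)=\inf_{x\in\X}G(x,\lambda)$. Boundedness of the sublevel sets implies that $J^\star>-\infty$. Thus $v$ is convex, non-increasing and bounded below, and $J(r)=\inf_{\lambda\ge0}v(\lambda)+\lambda r$ is finite for all $r>0$.

\emph{Step 1: Optimal values.} By Theorem~\ref{thm:value} for $N/2$ samples, the inequalities
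\begin{equation}\label{E1}
J(5\eta)\le\wh J'(8\eta)\le J(9\eta),\qquad J(17\eta)\le\wh J'(20\eta)\le J(21\eta),\qquad J(25\eta)\le\wh J'(28\eta)
\end{equation}
hold except with probability $8\beta'$. By the same theorem and \eqref{half}, the inequalities
\begin{equation}\label{E2}
J(9\eta)\le\wh J_N(12\eta),\qquad J(21\eta)\le\wh J\le J(25\eta)
\end{equation}
hold except with probability $10\beta'$. Assume \eqref{E1} and \eqref{E2}. Since $4\eta\lb=\wh J'(20\eta)-\wh J'(8\eta)$, we get
\begin{equation}\label{slope}
J(17\eta)-J(9\eta)\le4\eta\lb\le J(21\eta)-J(5\eta).
\end{equation}
By concavity, every chord of $J$ that starts at or after $9\eta$ and ends at or after $17\eta$ has slope at most $\lb/2$.

\emph{Step 2: Multipliers.} Let $\wh\lambda\ge0$ minimize the lower semicontinuous and coercive function $\lambda\mapsto\lambda\eps+\wh G(\wh x_N,\lambda)$. Then $\wh G(\wh x_N,\wh\lambda)=\wh J-24\eta\wh\lambda$, and therefore $\wh J_N(12\eta)\le\wh J-12\eta\wh\lambda$. Together with \eqref{E2} this gives $12\eta\wh\lambda\le J(25\eta)-J(9\eta)\le8\eta\lb$, that is,
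\begin{equation}\label{mult}
\wh\lambda\le\tfrac23\lb.
\end{equation}
Next, $\wh G'(\wh x_N,\wh\lambda)+28\eta\wh\lambda\ge\wh J'(28\eta)\ge J(25\eta)\ge\wh J$. As $\wh G''=2\wh G-\wh G'$ on $\D$, we obtain
\begin{equation}\label{second}
\wh G''(\wh x_N,\wh\lambda)\le\wh J-20\eta\wh\lambda.
\end{equation}

If $\lb=0$, then $\wh\lambda=0$, and the convex set $\wh\X_N=\{x\in\X:\sup_\xi h(x,\xi)\le\wh J\}$ contains $\wh x_N$. All its points have expected loss at most $\wh J$. Hence it is bounded, and the claim follows. From now on let $\lb>0$. We show that
\begin{equation}\label{level}
v(\lb)+4\eta\lb\le\wh J\le v(\lb)+25\eta\lb.
\end{equation}
The second inequality follows from $\wh J\le J(25\eta)$. For the first, note that $v(\wh\lambda)<\infty$ and $\wh\lambda<\lb$, so $\lb$ is an interior point of the domain of $v$. Let $-s\le0$ be a subgradient of $v$ at $\lb$. Then $v(\lb)+\lb s\le J(r)$ for every $r>0$ with $r\ge s$. There are three cases.
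\begin{itemize}
\item If $s\le5\eta$, then $v(\lb)\le J(5\eta)\le J(21\eta)-4\eta\lb$ by \eqref{slope}.
\item If $5\eta<s\le21\eta$, then $v(\lb)\le J(21\eta)-5\eta\lb$.
\item If $s>21\eta$, then $v(\lb)\le J(s)-\lb s\le J(21\eta)-21\eta\lb$ by the bound on the chords of $J$.
\end{itemize}
As $J(21\eta)\le\wh J$, this proves \eqref{level}.

\emph{Step 3: Volumes.} Condition on the first half of the data, which fixes $\lb$. The construction in this step requires only that $0<\lb<\infty$ and that $\Theta=\{x:(x,\lb)\in\D\}$ is non-empty; it does not use \eqref{E2}. Let $d\le n$ be the dimension of $\Theta$, and put
\[
F=G(\cdot,\lb)/\lb,\qquad \wh F=\wh G''(\cdot,\lb)/\lb.
\]
The sublevel sets of $F$ are bounded because $g\ge h$. Let $U$ and $V$ be as in Lemma~\ref{lem:geo} with $q=26$. Put $\lambda_j=2^{-j}\lb$ for $0\le j\le\log_2(1/\delta)$. There are at most $1/\delta$ such indices. Define
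\[
B_j=\big\{x\in U:\ (x,\lambda_j)\in\D,\ |\wh G''(x,\lambda_j)-G(x,\lambda_j)|>\eta\lambda_j\big\}.
\]
Apply Lemma~\ref{lem:vol} to the second half of the data and the uniform distribution on the pairs $(x,j)$ with $x\in U$. The function attached to $(x,j)$ is $g(x,\lambda_j,\cdot)/\lambda_j$ if this is finite, and zero otherwise. Since $M\ge6\cdot936^n\delta^{-n-1}$, we find that
\begin{equation}\label{E3}
\sum_j\vol(B_j)<\frac{312^d\,V}{\delta M}\le\Big(\frac\delta3\Big)^d\,\frac V6
\end{equation}
except with probability $2\beta'$. The total failure probability of \eqref{E1}, \eqref{E2} and \eqref{E3} is thus at most $20\beta'=\beta$.

\emph{Step 4: Conclusion.} By \eqref{E3}, the set $B=B_0$ meets the hypothesis of Lemma~\ref{lem:geo}. We have $F^\star=v(\lb)/\lb$ and $\wh\X_N=\{\wh F\le\wh J/\lb-2\eta\}$. The first inequality in \eqref{level} and part (a) of the lemma yield $\vol(\wh\X_N)\ge V/2$. By \eqref{mult} and \eqref{second} we also have $\wh F(\wh x_N)\le\wh J/\lb$. The second inequality in \eqref{level} and part (b) therefore show that $U$ contains both $\wh\X_N$ and $\wh x_N$. In particular, $\wh\X_N$ is non-empty and bounded. Set
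\[
A=(1-\delta)\wh x_N+\delta\,\wh\X_N\subseteq U,\qquad
x_\delta=(1-\delta)\wh x_N+\delta\,\wh c_N,\qquad
\lambda_\delta=(1-\delta)\wh\lambda+\delta\lb .
\]
Then $\vol(A)\ge\delta^dV/2$, and $x_\delta$ is a central point of $A$, hence in its relative interior. As $\delta\lb\le\lambda_\delta\le\lb$, there is an index $j$ with $\lambda_\delta\le\lambda_j<2\lambda_\delta$. Monotonicity in $\lambda$, joint convexity, \eqref{second} and the definition of $\wh\X_N$ give
\[
\wh G''(x,\lambda_j)\le\wh G''(x,\lambda_\delta)\le\wh J-2\eta\lambda_\delta\le\wh J-\eta\lambda_j\qquad\forall x\in A.
\]
In particular, $G(\cdot,\lambda_j)$ is finite on $A$. Suppose that $G(x_\delta,\lambda_j)>\wh J$. A subgradient at $x_\delta$ then provides a closed halfspace $H\ni x_\delta$ such that $G(\cdot,\lambda_j)>\wh J$ on $A\cap H$. Thus $A\cap H\subseteq B_j$, and centrality gives $\vol(B_j)\ge\delta^dV/6$. This contradicts \eqref{E3}. We conclude that $\EE^\PP[h(x_\delta,\xi)]\le G(x_\delta,\lambda_j)\le\wh J$.
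\end{proof}

\begin{Rem}[Computation]
For the losses covered by \cite[Theorem~4.2]{MK}, the quantities $\wh x_N$, $\wh J_N(\eps)$ and $\lb$ come from three instances of the finite convex program given there. The set $\wh\X_N$ is described by the constraints of that program with $\lambda$ fixed to $\lb$ and a bound on the objective. Under the usual oracle assumptions, a central point can be found by averaging the output of a random walk \cite{BV}.
\end{Rem}

\section{Optimal Radii}\label{sec:opt}

In this section $\Xi$ is the closed unit ball of $\|\cdot\|$. We show that Theorem~\ref{thm:main} gives the right radius and that it fails for $\delta=0$.

\begin{Thm}[Optimal radius]\label{thm:minimax}
Let $m\ge3$, $n\ge1$ and $\beta\in(0,1/20)$, and let $N$ be even. Put $k=\min\{n,N\}$ and
\[
r_N=\min\bigg\{1,\ \frac{k^{1/2-1/m}}{\sqrt N}+\sqrt{\frac{\log(1/\beta)}N}\bigg\}.
\]
\begin{enumerate}[label=(\roman*)]
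\item There is an absolute constant $C$ such that the radius condition of Theorem~\ref{thm:main} holds for every distribution on $\Xi$ whenever $\eps\ge C\sqrt{\log(e/\delta)}\,r_N$.
\item If $\eps<r_N/33$, then there is an instance with $\X=[0,1]^n$ that satisfies Assumption~\ref{as} and $\PP^N\{\wh J_N(\eps)<J^\star\}>\beta$. For this instance no decision whatsoever satisfies \eqref{guar}.
\end{enumerate}
\end{Thm}

\begin{Thm}[Unmodified optimizers]\label{thm:exact}
For all $m,N\ge1$ there is an instance that satisfies Assumption~\ref{as}, with a polytope $\X\subseteq\R^2$ and a loss that is piecewise affine in $x$, such that the following holds almost surely. For every $\eps<(2N)^{-1/m}/16$, problem \eqref{dro} has a unique optimizer $\wh x_N$, and $\EE^\PP[h(\wh x_N,\xi)]>\wh J_N(\eps)$.
\end{Thm}

All losses in these lower bounds are maxima of finitely many concave $1$-Lipschitz functions of $\xi$, so they belong to the tractable class of \cite{MK}. Both proofs use the following embedding of a problem with finitely many scenarios.

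\begin{Lem}[Embedding]\label{lem:emb}
Let $k\in\mathbb N$ and $s=k^{-1/m}$, and let $u_1,\dots,u_k:\X\to\R$ be convex with $|u_j-u_l|\le s/2$ for all $j,l$. There are distinct points $z_1,\dots,z_k\in\Xi$ and a loss $h$, convex in $x$, such that $h(x,z_j)=u_j(x)$ and
\[
\sup_{\Q\in\B_\eps(\Q_0)}\EE^\Q[h(x,\xi)]\le\sum_jp_ju_j(x)+\eps
\]
for every distribution $\Q_0$ with weights $p_j$ on the points $z_j$. Equality holds if $\eps\le s/8$.
\end{Lem}

\begin{proof}
A maximal subset of $\Xi$ with mutual distances at least $s$ yields a cover of $\Xi$ by balls of radius $s$. Comparing volumes shows that it has at least $s^{-m}=k$ points $y_1,\dots,y_k$. Choose $z_j\in\Xi$ with $\|z_j-y_j\|=s/8$, and set
\[
h(x,\xi)=\max_{j\le k}\big\{u_j(x)+s/8-\|\xi-y_j\|\big\}.
\]
At $\xi=z_j$, each term with $l\ne j$ is at most $u_l(x)-3s/4<u_j(x)$, so that $h(x,z_j)=u_j(x)$. The upper bound holds because $h$ is $1$-Lipschitz in $\xi$. For $\eps\le s/8$ it is attained by moving each $z_j$ the distance $\eps$ towards $y_j$.
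\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
For $M=(1000/\delta)^{n+1}$ we have $\min\{N/2,\log(2M)\}\le C'k\log(e/\delta)$ with an absolute constant $C'$. Assertion (i) thus follows from Proposition~\ref{prop:omega}(iv) and the trivial bound $\omega_{N/2}\le2$.

For assertion (ii), put $T_1=k^{1/2-1/m}N^{-1/2}$ and $T_2=\min\{1,\sqrt{\log(1/\beta)/N}\}$. As $r_N\le T_1+T_2$, we have $\eps<T_1/26$ or $\eps<T_2/7$. If $k=1$, then $T_1\le T_2$, and the second alternative holds.

Suppose first that $k\ge2$ and $\eps<T_1/26$. Apply Lemma~\ref{lem:emb} with $u_j(x)=\frac s2\big(x_j-\frac1k\sum_{l\le k}x_l\big)$, and let $\PP$ be uniform on $z_1,\dots,z_k$. Every decision has expected loss $0$, so $J^\star=0$. Denote the empirical frequencies by $\wh p_j$, and put $Z=\sum_j|\wh p_j-1/k|$. Then
\[
\wh J_N(\eps)\le\eps+\frac s2\min_{x\in[0,1]^n}\sum_{j\le k}\Big(\wh p_j-\frac1k\Big)x_j=\eps-\frac{sZ}4.
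\]
The centered binomial variable $Y=N(\wh p_j-1/k)$ has variance $\sigma^2=N(k-1)/k^2\ge1/2$ and fourth moment at most $3\sigma^4+\sigma^2\le5\sigma^4$. H\"older's inequality gives $\EE|Y|\ge\sigma/\sqrt5$. As $k\sigma/N=\sqrt{(k-1)/N}$, we obtain
\[
\EE[Z]\ge\sqrt{\frac{k-1}{5N}}\ge\sqrt{\frac k{10N}},\qquad \EE[Z^2]\le\frac{k-1}N.
\]
By the Paley--Zygmund inequality, $Z\ge\EE[Z]/2$ with probability at least $1/20>\beta$. In that case $sZ/4\ge T_1/(8\sqrt{10})>\eps$, and hence $\wh J_N(\eps)<0$.

Suppose next that $\eps<T_2/7$. Choose a unit vector $z$ and a linear functional $w$ of norm one with $w(z)=1$. Let $\PP$ be uniform on $\{z,-z\}$, and set $h(x,\xi)=w(\xi)$. Then $J^\star=0$ and $\wh J_N(\eps)\le\eps+S/N$, where $S$ is a sum of $N$ independent random signs. By the Paley--Zygmund inequality and symmetry, a sum of $b$ such signs is at most $-\sqrt b/2$ with probability at least $3/32$. Split the sample into
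\[
q=\min\big\{N,\lfloor\log(1/\beta)/\log20\rfloor\big\}\ge NT_2^2/6
\]
blocks of size at least $N/(2q)$. With probability at least $(3/32)^q>\beta$ we then have $S/N\le-\sqrt{q/(8N)}\le-T_2/7$, and again $\wh J_N(\eps)<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
We use $k=2N$ equally likely scenarios and put $s=(2N)^{-1/m}$. Let $a_j=(N+1)^{-j}$. To a dataset that contains scenario $j$ exactly $N_j$ times we assign the code $\alpha=\frac1N\sum_jN_ja_j\in(0,1]$. The counts $N_j$ are the digits of $N\alpha$ in base $N+1$, so the code determines them. Let $\gamma>0$ be the smallest gap between two codes, and let $\X$ be the convex hull of the points $p_\alpha=(\alpha,\alpha^2/2)$ over all codes.

The affine function $x_2-\alpha x_1+\alpha^2/2$ takes the value $(\alpha'-\alpha)^2/2$ at $p_{\alpha'}$. Its unique minimizer on $\X$ is therefore $p_\alpha$. Moreover, the affine function
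\[
c_\alpha(x)=1-2\gamma^{-2}\big(x_2-\alpha x_1+\alpha^2/2\big)
\]
equals $1$ at $p_\alpha$ and is non-positive at all other vertices. Let $b_j$ be the maximum of $0$ and of all $c_\alpha$ whose code $\alpha$ has $N_j=0$. Then $b_j$ is convex and takes values in $[0,1]$ on $\X$. The value $b_j(p_\alpha)$ is $1$ if scenario $j$ is absent from the dataset with code $\alpha$, and it is $0$ otherwise. We apply Lemma~\ref{lem:emb} to
\[
u_j(x)=\frac s{16}\,(x_2-a_jx_1)+\frac s4\,b_j(x),
\]
which satisfy $|u_j-u_l|\le s/16+s/4\le s/2$.

Let $\wh\alpha$ be the code of the training data, and let $\eps<s/16$. By the lemma, the objective of \eqref{dro} equals
\[
\eps+\frac s{16}\,(x_2-\wh\alpha x_1)+\frac s4\sum_j\wh p_jb_j(x).
\]
The last term is non-negative and vanishes at $p_{\wh\alpha}$. Hence $\wh x_N=p_{\wh\alpha}$ is the unique optimizer. At least half of the scenarios are absent from the data. With $\bar a$ denoting the average of the $a_j$, we obtain
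\[
\EE^\PP[h(\wh x_N,\xi)]-\wh J_N(\eps)\ge\frac s8-\frac s{16}\,|\wh\alpha-\bar a|\,\wh\alpha-\eps\ge\frac s{16}-\eps>0.\qedhere
\]
\end{proof}

Convexity is as indispensable as the correction of the optimizer.

\begin{Ex}[Necessity of convexity]
Take $k=N\ge2$ in the first construction in the proof of Theorem~\ref{thm:minimax}(ii). The minimum over $[0,1]^N$ is attained at a vertex. Assign the $2^N$ vertices to the parts of a partition of $[0,1]$ into intervals. This gives a non-convex loss with $n=1$ for which $\wh J_N(\eps)<J^\star$ with probability at least $1/20$ whenever $\eps<N^{-1/m}/26$.
\end{Ex}

\section{Extensions}\label{sec:ext}

\subsection{Guarantees for All Decisions}

In view of Section~\ref{sec:opt}, a guarantee for all decisions, and thus for the unmodified optimizer, needs further structure. We give two such results. Here $\X$ is an arbitrary set, and we only assume that each $h(x,\cdot)$ is Borel measurable and $\PP$-integrable. We write $\wh R(x,\eps)$ for the inner supremum in \eqref{dro}.

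\begin{Cor}[Uniform guarantees]\label{cor:unif}
Let $\eta>0$. Each of the following conclusions holds with probability at least $1-2\beta$, simultaneously for all $x\in\X$.
\begin{enumerate}[label=(\roman*)]
\item If $h(x,\xi)=\langle\phi(x),\psi(\xi)\rangle$ for some $\phi:\X\to\R^n$ and some $\PP$-integrable Borel map $\psi:\Xi\to\R^n$, and if $\eta\ge\omega_N(216^{n+1},\beta)$, then $\EE^\PP[h(x,\xi)]\le\wh R(x,3\eta)$.
\item If every $h(x,\cdot)$ is within uniform distance $u$ of one of $M$ fixed members of the family, and if $\eta\ge\omega_N(216,\beta/M)$, then $\EE^\PP[h(x,\xi)]\le\wh R(x,3\eta)+2u$.
\item If, in addition to the conditions in (ii), $\Xi$ has diameter $D<\infty$ and $\sup_\xi h(x,\xi)-\EE^\PP[h(x,\xi)]\ge\gamma>2u$ for all $x$, then $\EE^\PP[h(x,\xi)]\le\wh R(x,3\eta+2uD/\gamma)$.
\end{enumerate}
\end{Cor}

\begin{proof}
For (i), apply Theorem~\ref{thm:value}(i) with $r=0$ to the loss $\langle w,\psi(\xi)-\EE^\PP[\psi]\rangle$ with decision $w\in\R^n$. Its true optimal value is $0$, and the claim follows by taking $w=\phi(x)$.

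Next, apply Theorem~\ref{thm:value}(i) with $n=0$ to each of the $M$ members. A member that violates the growth condition of Assumption~\ref{as} has an infinite worst-case expectation and needs no argument. For fixed $r\ge0$, a union bound shows that with probability at least $1-2\beta$,
\[
\sup_{\Q\in\B_r(\PP)}\EE^\Q[h(x,\xi)]\le\wh R(x,r+3\eta)+2u\qquad\forall x\in\X.
\]
Taking $r=0$ gives (ii). For $r=2uD/\gamma$, we may move the fraction $2u/\gamma$ of the mass of $\PP$ to a near-maximizer of $h(x,\cdot)$. Hence the left-hand side is at least $\EE^\PP[h(x,\xi)]+2u$, which gives (iii).
\end{proof}

Assertion (i) is a finite sample counterpart of the profile function asymptotics of \cite{BKM} for the $1$-Wasserstein distance. Assertion (ii) needs none of the conditions on the slope in $\xi$ imposed in \cite[Corollary~2]{Gao}. For Lipschitz parametrized families, (iii) with $u=\gamma/\sqrt N$ shows that the regularity constants enter the radius only through $\log M$. The price, compared with \cite{LM}, is a factor $\sqrt{\log N}$.

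\subsection{Convex Reduction for Arbitrary Nominal Distributions}

The reduction in \cite[Theorem~4.2]{MK} needs a discrete nominal distribution, and its size grows with the number of atoms. We now regard $\PP$ as a known nominal distribution from which we can sample, and we approximate $J(\eps)$.

\begin{Cor}[Sampled convex reduction]
Suppose that Assumption~\ref{as} holds and that $J^\star>-\infty$. Let $\eps>0$ and $\gamma\in(0,1]$. If $3\,\omega_N(216^{n+1},\beta)\le\gamma\eps$, then with probability at least $1-3\beta$,
\[
|\wh J_N(\eps)-J(\eps)|\le\gamma\,\big(J(\eps)-J^\star\big).
\]
\end{Cor}

\begin{proof}
Theorem~\ref{thm:value} with $\eta=\gamma\eps/3$ gives $J((1-\gamma)\eps)\le\wh J_N(\eps)\le J((1+\gamma)\eps)$. As $J$ is concave with $J(0)=J^\star$, both bounds are within $\gamma(J(\eps)-J^\star)$ of $J(\eps)$.
\end{proof}

If $\EE^\PP[\|\xi\|^2]\le\sigma^2$, then by Proposition~\ref{prop:omega}(iii) it suffices to solve the program of \cite{MK} with a number of samples of order $\sigma^2(n+1/\beta)/(\gamma\eps)^2$. This number does not depend on the loss or on the size of $\X$, and it depends on $\PP$ and $m$ only through $\sigma$. A different approach to compressing discrete nominal distributions is developed in \cite{HHLD}.

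\appendix
\section{}

\begin{proof}[Proof of Proposition~\ref{prop:omega}]
Extend the functions $f_j$ to $1$-Lipschitz functions on $\R^m$, and normalize them so that $f_j(0)=0$ and thus $|f_j(\xi)|\le\|\xi\|$. Put $Z=\max_j\Delta_N(f_j)$. The classical inequalities used below can be found in \cite{BLM}.

Assertion (i) is the Chernoff bound combined with a union bound. In (ii) we have $\EE^\PP[|f_j|^q]\le q!\,\sigma^q$ for all integers $q\ge2$. Bernstein's inequality gives $\Delta_N(f_j)\le\sigma(2\sqrt{t/N}+t/N)$ except with probability $2e^{-t}=\beta/M$, and a union bound finishes the argument.

In (iii), symmetrization and the maximal inequality for Rademacher sums yield $\EE[Z]\le\sigma\sqrt{8\log(2M)/N}$. Replacing a sample $\xi$ by $\xi'$ changes $Z$ by at most $\|\xi-\xi'\|/N$. The Efron--Stein inequality thus bounds the variance of $Z$ by $2\sigma^2/N$, and Chebyshev's inequality gives the claim.

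In (iv), the bounded differences inequality gives $Z\le\EE[Z]+\sqrt{2\log(1/\beta)/N}$ with probability at least $1-\beta$. We bound $\EE[Z]$ by a truncated version of Dudley's multiscale argument \cite{Dud}. Let $L$ be the largest positive integer with $(3\cdot2^L)^m\le k$, and let $L=0$ if there is none. In both cases $2^{-L}\le6k^{-1/m}$.

Let $S_0=\{0\}$, and for $l\ge1$ let $S_l$ be a $2^{-l}$-net of the unit ball with at most $(3\cdot2^l)^m$ points. Let $\pi_L(\xi)$ be a point of $S_L$ nearest to $\xi$, and recursively let $\pi_{l-1}(\xi)$ be a point of $S_{l-1}$ nearest to $\pi_l(\xi)$, with a fixed rule for ties. Then $f_j\circ\pi_l-f_j\circ\pi_{l-1}$ is a function of $\pi_l(\xi)$ bounded by $2^{1-l}$ in absolute value. The expected $\ell_1$-distance between the empirical and the true distribution of $\pi_l(\xi)$ is at most $\sqrt{|S_l|/N}$. As $2^{m/2-1}\ge\sqrt2$, we obtain
\[
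\EE\Big[\max_j\Delta_N(f_j\circ\pi_L)\Big]\le\sum_{l=1}^L2^{1-l}\sqrt{\frac{(3\cdot2^l)^m}N}\le7\cdot2^{-L}\sqrt{\frac kN}.
\]
The remainders $f_j-f_j\circ\pi_L$ are bounded by $2^{-L}$ in absolute value. By Hoeffding's lemma and the maximal inequality, they contribute at most $2^{-L}\min\{2,\sqrt{2\log(2M)/N}\}\le2\cdot2^{-L}\sqrt{k/N}$. Hence $\EE[Z]\le54\,k^{-1/m}\sqrt{k/N}$.
\end{proof}

\end{document}
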